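# Asymptotics of the colored Jones function up to the first critical angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoufalidis and Lê proved that the Melvin–Morton–Rozansky series is an asymptotic expansion of $J_{K,n}(e^{z/n})$ on an unspecified neighbourhood of $z=0$. For a knot with $c$ crossings, we prove the expansion on a complex neighbourhood of the whole segment $z=i\theta$, $|\theta|<\pi/c$. The constant $\pi$ is optimal. At the roots of unity $e^{2\pi i/\ell}$ we prove it, for every knot, up to the first Alexander root or irreducible $SU(2)$ representation. All remainders satisfy Gevrey bounds.

## 1. Introduction

Let $K\subset S^3$ be a nontrivial knot with group $\Gamma$, crossing number $c$ and bridge number $b$, so that $2\le b\le c$. Let $J_n(q)$ be its $n$-dimensional colored Jones polynomial, normalized to be $1$ for the unknot. Let $\Delta$ be its symmetric Alexander polynomial, with $\Delta(1)=1$. Put $f_n(z)=J_n(e^{z/n})$.

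By [BG, Ro] there are Laurent polynomials $p_k$, with $p_0=1$, such that for every $n$, in $\mathbb C[[h]]$,
$$J_n(e^h)=\sum_{k\ge0}R_k(nh)h^k,\qquad R_k(z)=\frac{p_k(e^z)}{\Delta(e^z)^{2k+1}}.\tag{1}$$
The $R_k$ are even functions, by Habiro's cyclotomic expansion [GL, §3.3].

### Previous results

For a general knot, the best analytic result I know is the main theorem of Garoufalidis and Lê [GL]. It says that $f_n(z)\sim\sum R_k(z)(z/n)^k$ to all orders on some neighbourhood of $0$. It gives no explicit neighbourhood and no factorial bound on the remainder. The recent extensions of (1) in [GW, N] are algebraic or coefficientwise. Gevrey bounds for the coefficients of related formal series appear in [FM, GL3].

Explicit regions of convergence are known for torus knots [HM] and for the figure-eight knot [M1, M2].

Charles and Marché [CM] derived the estimate $J_n(e^{2\pi i/\ell})=\Delta(e^{2\pi in/\ell})^{-1}+O(1/n)$, up to the first Alexander root or irreducible $SU(2)$ representation, from two conjectures on knot states. Those conjectures are proved in [CM, Ch] for the figure-eight knot and torus knots.

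### New results

Call $\theta\in(0,\pi]$ *critical* if $\Delta(e^{i\theta})=0$, or if some nonabelian representation $\Gamma\to SU(2)$ has meridian trace $2\cos(\theta/2)$. Put
$$\theta_K=\inf\big(\{\text{critical angles}\}\cup\{\pi\}\big).$$
Consider the open set of points that have a neighbourhood $V$ with $\sup_V|f_n|\le e^{o(n)}$. Let $\Omega_K$ be its connected component containing $0$.

**Theorem 1.**

(a) *The open set $\Omega_K$ contains the segment $\{i\theta:|\theta|<\min(\theta_K,2\pi/b)\}$ and the disc $|z|<4/((e^2+1)c)$.*

(b) *$\Delta(e^z)$ has no zero in $\Omega_K$. For every compact $X\subset\Omega_K$ there is $C$ such that*
$$\Big|J_n(e^h)-\sum_{k<M}R_k(nh)h^k\Big|\le C^{M+1}M!\,|h|^M\tag{2}$$
*for all $M\ge0$, $n\ge1$ and $h$ with $nh\in X$.*

Thus $\Omega_K$ is exactly the largest domain about $0$ on which the theorem of [GL] holds. By Lemma 4 below, (2) means that a suitable truncation has exponentially small error.

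**Theorem 2.** *For every $\theta_0<\theta_K$ there is $C$ such that (2) holds for all $M\ge 0$, all $h=2\pi i/\ell$ with $\ell$ a positive integer, and all $n\ge1$ with $n|h|\le\theta_0$.*

This makes the conditional estimate of Charles and Marché unconditional for every knot, and extends it to all orders.

**Theorem 3.** *Every knot satisfies $\theta_K\ge\pi/c$. Hence $\Omega_K$ contains $\{i\theta:|\theta|<\pi/c\}$. For each odd $c\ge3$, the torus knot $T(2,c)$ has $i\pi/c\notin\Omega_K$.*

So the segment in Theorem 3 is optimal, and the radius of the disc in Theorem 1 has the optimal order in $c$. I do not know whether $\Omega_K$ always contains the disc $|z|<\pi/c$, or whether $2\pi/b$ can be removed from Theorem 1. I do not prove the knot state conjectures of [CM] themselves.

**Method.** We first prove (2) near $0$ by interpolating in the color. We then use the unitary action of the skein algebra of a bridge surface to localize at the abelian representation. This gives a three-term recurrence in $n$ with exponentially small error, which carries (2) up to the critical angle. The semiclassical view of curve operators follows [CM].

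Throughout, $C$ and $\kappa$ denote positive constants that may depend on $K$ and change from line to line. A quantity is *exponentially small in $\hbar$* if it is $O(e^{-\kappa/\hbar})$.

## 2. Two standard analytic lemmas

**Lemma 4.** *Fix $B\ge1$ and $0<\sigma\le1/(2B)$. Consider a family of data $\hbar>0$, $y\in\mathbb C$, $(r_k)$ with $|r_k|\le B^{k+1}k!$. Put $S=\sum_{k\le\sigma/\hbar}r_k\hbar^k$. Then $|S|\le2B$ and $S=r_0+O(\hbar)$. The following are equivalent, with constants uniform over the family:*

1. *$|y-\sum_{k<M}r_k\hbar^k|\le C^{M+1}M!\hbar^M$ for all $M\ge0$.*
2. *$y-S$ is exponentially small in $\hbar$.*

*Proof.* For $1\le k\le\sigma/\hbar$, each majorant $B^{k+1}k!\hbar^k$ is at most half the preceding one. This gives the bounds on $S$.

To deduce 2 from 1, take $M=\lfloor\min(\sigma,1/(2C))/\hbar\rfloor$.

Conversely, $e^{-\kappa/\hbar}\le M!(\hbar/\kappa)^M$. The terms with $M\le k\le\sigma/\hbar$ sum to at most $2B^{M+1}M!\hbar^M$. For $\sigma/\hbar<k<M$ we have $k!\hbar^k\le\sigma^{k-M}M!\hbar^M$. These three bounds give 1. ∎

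**Lemma 5.** *Let $g_\hbar$ be holomorphic on a bounded domain $W$, and exponentially small on a nondegenerate closed disc or segment $E\subset W$.*

(a) *If $\sup_W|g_\hbar|\le e^{o(1/\hbar)}$, then $g_\hbar$ is exponentially small on compact subsets of $W$.*

(b) *If $\sup_W|g_\hbar|\le e^{C/\hbar}$, then $g_\hbar$ is exponentially small on a neighbourhood of $E$.*

*Proof.* The two-constants theorem gives
$$\log|g_\hbar|\le\omega\log\sup_E|g_\hbar|+(1-\omega)\log\sup_W|g_\hbar|.$$
Here $\omega$ is the harmonic measure of $E$ in $W\setminus E$. It is positive and tends to $1$ at $E$. ∎

## 3. The disc, and Theorem 1(b)

**Lemma 6.** *For all $n\ge1$ and $h\in\mathbb C$, we have $|J_n(e^h)|\le n^{2c}\exp(C|h|n+c|h|n^2)$.*

*Proof.* By continuity we may assume that $q=e^h$ is not a root of unity. Let $V_n$ be the $n$-dimensional irreducible $U_q(\mathfrak{sl}_2)$-module. Embed it in $V_2^{\otimes(n-1)}$ and use the standard Hermitian norm.

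Up to reordering the basis, the braiding on $V_2\otimes V_2$ and its inverse are
$$q^{\pm1/4}\left(1\oplus1\oplus v\begin{pmatrix}0&1\\1&v^{-1}-v\end{pmatrix}\right),\qquad v=q^{\mp1/2}.$$
The displayed $2\times2$ matrix has norm $y+\sqrt{1+y^2}$, where $y=|\sinh(h/2)|\le\sinh(|h|/2)$. This is at most $e^{|h|/2}$. So the operator in the outer parentheses has norm at most $e^{|h|}$.

A crossing of two $V_n$ strands is the restriction of $(n-1)^2$ such crossings. After the framing correction $q^{\mp(n^2-1)/4}$, its norm is at most $e^{|h|n/2+|h|n^2}$.

Now use the state sum for a long-knot diagram with $c$ upright crossings, in an orthonormal weight basis. There are at most $n^{2c}$ states. Cups and caps are diagonal, with entries bounded by $e^{|h|n}$. ∎

### Interpolation in the color

Put $G_m=mJ_{|m|}(e^h)$ for $m\ne0$ and $G_0=0$. Define the central differences
$$a_j(h)=\sum_{m=-j}^{j}(-1)^{j+m}\binom{2j}{j+m}G_{m+1}.$$
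With $\tau$ the shift operator, we have the Chebyshev identity
$$\tau^{n-1}+\tau^{n-3}+\dots+\tau^{1-n}=\sum_{j<n}\binom{n+j}{2j+1}(\tau+\tau^{-1}-2)^j.$$
Apply it to the odd sequence $G$ and evaluate at $1$. This gives $G_n=\sum_{j<n}\binom{n+j}{2j+1}a_j$, that is,
$$J_n(e^h)=\sum_{j\ge0}U_j(nh,h),\qquad U_j(z,h)=\frac{h^{-2j}a_j(h)}{(2j+1)!}\prod_{l=1}^j(z^2-l^2h^2).\tag{3}$$
Here $U_0=1$, and $U_j(nh,h)=0$ for $j\ge n$.

By (1), the coefficient of $h^i$ in $G_m$ is an odd polynomial in $m$ of degree at most $i+1$. For $i<2j$ its degree is therefore below $2j$. Hence $a_j=O(h^{2j})$, and $U_j$ is entire.

Let $j\ge1$. On the circle $|h|=2/(cj)$, Lemma 6 gives $|G_{m+1}|\le Cj^{2c+1}e^{2|m|}$ for $|m|\le j$. Therefore $|a_j|\le Cj^{2c+1}(e+e^{-1})^{2j}$ on this circle. The maximum principle and $(2j+1)!\ge(2j/e)^{2j}$ give
$$\frac{|h^{-2j}a_j(h)|}{(2j+1)!}\le Cj^{2c+1}r_0^{-2j}\quad\text{for }|h|\le\frac2{cj},\qquad r_0=\frac4{(e^2+1)c}.\tag{4}$$
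For $|z|<r_0$ and $1\le j<n$ it follows that $|U_j(z,z/n)|\le Cj^{2c+1}(|z|/r_0)^{2j}$. So $f_n$ is locally uniformly bounded on $|z|<r_0$, and this disc lies in $\Omega_K$.

**Proposition 7.** *Let $r=r_0/4$. Then (2) holds for $|nh|\le r$. Moreover, on every compact set avoiding the zeros of $\Delta(e^z)$ there is $B$ with $|R_k(z)|\le B^{k+1}k!$ for all $k$.*

*Proof.* **Local coefficient bounds.** By (4), $|U_j|\le C4^{-j}$ for $|z|\le r$ and $|h|\le r/j$. So the coefficient $U_{j,k}(z)$ of $h^k$ in $U_j$ is bounded by $C4^{-j}(j/r)^k$.

Since $U_j$ vanishes to order $2j$ at the origin, $\sum_jU_j$ defines an element of $\mathbb C[[z,h]]$. By (1) and (3) it agrees with $\hat J=\sum R_k(z)h^k$ on every line $z=nh$, so it equals $\hat J$. Thus $R_k=\sum_jU_{j,k}$ on $|z|\le r$. Since $\sum_j4^{-j}j^k\le Ck!$, we get $|R_k|\le C^{k+1}k!$ there.

**The remainder.** Let $z=nh$ with $|z|\le r$, and put $y=j|h|/r$. We claim that
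$$\Big|U_j(z,h)-\sum_{k<M}U_{j,k}(z)h^k\Big|\le C4^{-j}(M+1)(2y)^M.$$
For $y\le\frac12$, sum the tail of the Taylor series. For $y>\frac12$, bound each term separately. The bound $|U_j(z,h)|\le C4^{-j}$ is available because either $j\ge n$ and the term vanishes, or $|h|\le r/j$. Summing over $j$ gives (2).

**Global coefficient bounds.** We show that $\deg p_k=O(k+1)$. By [GL2] there is a nonzero recurrence $\sum_j\alpha_j(q^n,q)J_{n+j}(q)=0$ with polynomial coefficients. Put $x=e^z$. Then $\hat J$ is annihilated by
$$\sum_j\alpha_j(x,e^h)e^{jh\,x\partial_x}=h^{i_0}\sum_{i\ge0}h^iD_i,\qquad D_0\ne0,$$
because the result vanishes on every line $z=nh$. The $D_i$ are polynomials in $x$ and $x\partial_x$, of uniformly bounded degree in $x$. We have $D_0R_k=-\sum_{i=1}^kD_iR_{k-i}$.

Let $\deg$ denote the order of growth of a rational function at $x=\infty$. The top term of $D_0$ has the form $x^{d}\chi(x\partial_x)$ with $d\ge0$ and $\chi\neq0$. So $\deg D_0R\ge\deg R$ unless $\deg R$ is a root of $\chi$. Hence
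$$\deg R_k\le\max\big(C,\;C+\max_{l<k}\deg R_l\big).$$
By induction and evenness, $p_k$ has degree $O(k+1)$ in both $x$ and $x^{-1}$.

A Laurent polynomial of this degree that is bounded by $C^{k+1}k!$ on a fixed disc about $x=1$ obeys a bound of the same form on every compact subset of $\mathbb C^*$. To see this, clear the negative powers and apply Cauchy's estimates at $1$. ∎

**Proof of Theorem 1(b).** Let $Z$ be the zero set of $\Delta(e^z)$. It is discrete, so $\Omega_K\setminus Z$ is connected. Take any domain $W\Subset\Omega_K\setminus Z$ containing $0$. For small $\sigma$ put
$$g_n(z)=f_n(z)-\sum_{k\le\sigma n}R_k(z)(z/n)^k.\tag{5}$$
By Proposition 7 and Lemma 4, with $\hbar=1/n$, this function is exponentially small near $0$ and at most $e^{o(n)}$ on $W$. By Lemma 5(a) it is exponentially small on compact subsets of $W$.

Lemma 4 now gives (2) on those sets. Indeed, for $|z|\ge r$ the factor $|z|^M$ is absorbed in $C^M$, and Proposition 7 covers $|z|\le r$.

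Suppose $z_0\in Z\cap\Omega_K$. Then $f_n$ is uniformly bounded on a small circle about $z_0$, hence inside it. This contradicts $f_n\to1/\Delta(e^z)$ on the punctured disc. ∎

## 4. The skein algebra of a bridge surface

Fix $0<\theta_0<\theta_K$. If $\theta_0<2\pi/b$, call every $\eta>0$ *admissible*. Otherwise call $\eta$ admissible if $\eta=2\pi/\ell$ for an integer $\ell$.

In Sections 4–7, $\eta$ is small and admissible, and $1\le n\le\theta_0/\eta$. Constants do not depend on $n$ or $\eta$. Put
$$[j]=\frac{\sin(j\eta/2)}{\sin(\eta/2)},\qquad F_n=[n]J_n(e^{i\eta}),\qquad F_0=0.$$

### The algebra

Put $K$ in bridge position in a ball. The middle disc meets the knot exterior in a disc $\Sigma$ with $2b$ holes. The exterior is $\Sigma\times[0,1]$ with 2-handles attached above along simple curves $\gamma_1^+,\dots,\gamma_b^+$, and below along $\gamma_1^-,\dots,\gamma_b^-$. Thus $\Gamma$ is the quotient of $\pi_1\Sigma$ by these curves.

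We use two facts about the Kauffman bracket skein algebra of $\Sigma$ over $\mathbb C[A^{\pm1}]$.

- It is finitely generated [B2].
- Modulo $\epsilon=A+1$, it is the coordinate ring of the $SL_2(\mathbb C)$ character variety of the free group $\pi_1\Sigma$. A knot in the class $g$ becomes $-t_g$, where $t_g$ is the trace function [B1, PS].

Let $\mathcal A$ be the quotient in which the curves around the $2b$ holes are all equal, and call their common value $-\mu$. It is an algebra over $\mathcal R=\mathbb C[A^{\pm1},\mu]$. The quotient $\mathcal O=\mathcal A/\epsilon\mathcal A$ is commutative.

Restriction to the diagonal representations of $\Gamma$ gives a retraction $\mathcal O\to\mathbb C[\mu]$. Let $\mathfrak m$ be its kernel. Choose generators $x_1,\dots,x_\nu$ of $\mathcal A$ over $\mathcal R$. After subtracting polynomials in $\mu$, their images lie in $\mathfrak m$, and then they generate this ideal. A *word* $w$ is a word in the $x_i$, and $|w|$ is its length.

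### The unitary representation

Specialize to $A=-e^{i\eta/4}$, so $|\epsilon|\le\eta$. We take $q=A^4$; the opposite convention mirrors $K$ and does not affect the theorems.

Let $\mathcal V_k$ be the Temperley–Lieb space of tangles with $2k$ upper endpoints and no lower ones. Give it the Hermitian form $\langle u,v\rangle=(-1)^k\,\bar u\circ v$. The bar reflects in a horizontal plane and conjugates coefficients.

The Jones–Wenzl path basis is orthogonal [KL]. The squared norm of a path is the product of the ratios $[j+1]/[j]$ over its steps down from height $j$ to $j-1$. So the form is positive definite if $(k+1)\eta<2\pi$. If $\eta=2\pi/\ell$, paths of height at most $\ell-2$ span modulo the radical, and the form is positive semidefinite for every $k$.

Since $b(n-1)+2\le bn$, admissibility makes the form positive semidefinite for all $k\le b(n-1)+1$. We divide by the radical. Braids act unitarily, because the reflection of a braid is its inverse. A cup or a cap has norm $[2]^{1/2}$.

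Let $\mathcal H\subset\mathcal V_{b(n-1)}$ be the image of $2b$ adjacent Jones–Wenzl projectors, each on $n-1$ strands. Links in $\Sigma\times[0,1]$ act on $\mathcal H$, with the cables passing through the holes. This is a representation of $\mathcal A$ with $\mu=2\cos(n\eta/2)$.

A knot with one maximum and one minimum acts, up to a framing factor of modulus $1$, as a composite of braids, one cup and one cap. Its norm is therefore at most $[2]$. This has three consequences.

- Every simple closed curve acts self-adjointly, with norm at most $[2]$.
- Every class in $\pi_1\Sigma$ is represented by a knot of norm at most $2$. To construct it, ascend along the loop and then descend near the base point.
- Each fixed element of $\mathcal A$ has uniformly bounded norm, since multicurves span.

Put $P_\pm=\sum_i(\gamma_i^\pm+A^2+A^{-2})$. Both operators are nonnegative.

The cabled lower tangle and the reflected cabled upper tangle give vectors $v_-,v_+\in\mathcal H$. Each is obtained by a braid from $b$ cabled cups, so $\|v_\pm\|^2=[n]^b\le n^b$. The curves $\gamma_i^\pm$ bound discs in the corresponding tangle exteriors, so
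$$P_\pm v_\pm=0.$$

Define $\phi(x)=\langle v_+,xv_-\rangle$ for $x\in\mathcal A$. After multiplying $v_-$ by a scalar of modulus $1$, the value of $\phi$ on a link is $(-1)^{n-1}$ times the bracket of that link together with the zero-framed, $n$-colored knot $K$.

Isotope the zero-framed longitude into $\Sigma\times[0,1]$, and let $\lambda\in\mathcal A$ be minus its class. The Chebyshev recursion for colors gives
$$\phi(1)=F_n,\qquad\phi(\lambda)=F_{n+1}+F_{n-1}.\tag{6}$$

## 5. Localization at the abelian representation

The absence of nonabelian $SU(2)$ representations enters through the following lemma.

**Lemma 8.** *For every $\Lambda\ge1$ there is $L>0$ such that, for small $\eta$, all $i$ and all unit vectors $u\in\mathcal H$,*
$$\Lambda|\langle u,x_iu\rangle|\le1+L\langle u,(P_++P_-)u\rangle.$$

*Proof.* Suppose not. Then for some $i$ there is a sequence of triples $(n,\eta,u)$ with
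$$\eta\to0,\qquad\langle u,(P_++P_-)u\rangle\to0,\qquad|\langle u,x_iu\rangle|\ge1/\Lambda.$$
We may assume that $n\eta\to\theta\in[0,\theta_0]$.

Form the $C^*$-ultraproduct of the algebras $\operatorname{End}\mathcal H$. The map from $\mathcal A$ to it kills $\epsilon$, so it factors through $\mathcal O$. Its image is commutative and generated by self-adjoint elements. The closure of the image is therefore $C(Y)$ for a compact space $Y$. The limit of the vector states is a probability measure on $Y$, supported where $P_++P_-=0$.

A point of $Y$ defines a homomorphism $\mathcal O\to\mathbb C$. This is the character of a semisimple representation $\rho:\pi_1\Sigma\to SL_2(\mathbb C)$. Its meridian trace is $2\cos(\theta/2)$, and $|\operatorname{tr}\rho(g)|\le2$ for all $g$. A semisimple representation with bounded traces has bounded image, by Burnside's theorem. So we may take $\rho$ to have values in $SU(2)$.

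On the support of the measure, the nonnegative numbers $2-\operatorname{tr}\rho(\gamma_j^\pm)$ sum to zero. Hence every $\rho(\gamma_j^\pm)$ is the identity, and $\rho$ factors through $\Gamma$. Since $\theta<\theta_K$, it is abelian. Thus $x_i$ vanishes on the support, a contradiction. ∎

**Lemma 9.** *Fix a finite set $\mathcal Y\subset\mathcal A$. There is $C$ with the following property. Let $G=e^{\zeta_1Y_1}\cdots e^{\zeta_kY_k}$, where $k$ is arbitrary, $Y_l\in\mathcal Y$ and $\sum|\zeta_l|\le Z\le1/(C\eta)$. Then $\|GXG^{-1}-X\|\le C\eta Z$ for all $X\in\mathcal Y$.*

*Proof.* For $Y\in\mathcal Y$, each commutator $[Y,x_i]$ is $\epsilon$ times a fixed $\mathcal R$-combination of words. By the Leibniz rule, a $p$-fold commutator of elements of $\mathcal Y$ with $X$ is $\epsilon^p$ times a combination of words of length $O(p)$. The moduli of its coefficients sum to at most $C^{p+1}p!$. So its norm is at most $C^{p+1}p!\,\eta^p$.

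Expanding $\prod_le^{\zeta_l\operatorname{ad}Y_l}$ gives
$$\|GXG^{-1}-X\|\le\sum_{p\ge1}\frac{Z^p}{p!}\,C^{p+1}p!\,\eta^p,$$
and the claim follows after enlarging $C$. ∎

The next proof is an exponential-weight argument in the manner of Agmon and Herbst.

**Proposition 10.** *For every $\Lambda\ge1$ there is $\delta(\Lambda)>0$ such that every word $w$ of length $1\le j\le\delta(\Lambda)/\eta$ satisfies*
$$|\phi(w)|\le n^b(e^2/\Lambda)^j.$$

*Proof.* Write $w=x_{i_1}\cdots x_{i_j}$ and take $L$ from Lemma 8. Put $D=P_+-P_-$ and $Z=(L+\Lambda)j$. We apply Lemma 9 to $\{x_1,\dots,x_\nu,P_+,P_-,D\}$. For $|\zeta_l|\le\Lambda$ and $0\le\tau\le1$, set
$$G(\tau)=e^{-\tau LjD}e^{\tau\zeta_1x_{i_1}}\cdots e^{\tau\zeta_jx_{i_j}},\qquad u(\tau)=G(\tau)v_-.$$
Write $\langle X\rangle=\langle u,Xu\rangle/\|u\|^2$.

Since $GP_-G^{-1}u=0$, Lemma 9 gives $\langle P_-\rangle\le C\eta Z$. Applied to the partial products of $G$, it also gives
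$$\Big\|G'G^{-1}+LjD-\sum_l\zeta_lx_{i_l}\Big\|\le C\eta Z^2.$$
By Lemma 8,
$$\begin{aligned}\frac d{d\tau}\log\|u\|&=\operatorname{Re}\langle G'G^{-1}\rangle\\&\le-Lj\langle P_+-P_-\rangle+j+Lj\langle P_++P_-\rangle+C\eta Z^2\\&\le j+C'\eta Z^2.\end{aligned}$$

In the same way, the vector $e^{\tau LjD}v_+$ has $\langle P_+\rangle\le C\eta Z$. Since $D\le P_+$, the logarithmic derivative of its norm is at most $C'\eta Z^2$.

Choose $\delta(\Lambda)$ so small that Lemmas 8 and 9 apply and $C'\eta Z^2\le j/2$. As $D$ is self-adjoint,
$$\big|\langle v_+,e^{\zeta_1x_{i_1}}\cdots e^{\zeta_jx_{i_j}}v_-\rangle\big|=\big|\langle e^{LjD}v_+,G(1)v_-\rangle\big|\le n^be^{2j}.$$
Cauchy's estimate for the coefficient of $\zeta_1\cdots\zeta_j$ completes the proof. ∎

## 6. A three-term recurrence

Let $\mathcal I_-\subset\mathcal A$ be the left ideal generated by differences of framed links that become isotopic after attaching the lower handles. Let $\mathcal I_+$ be the corresponding right ideal for the upper handles. The functional $\phi$ vanishes on both. Let $I\subset\mathcal O$ be the sum of their images.

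The next lemma is an algebraic form of a familiar fact: abelian characters have nonabelian deformations only at Alexander roots.

**Lemma 11.** *There is a polynomial $d$ with $d(2\cos(\theta/2))=\pm\Delta(e^{i\theta})^6$ and $d(\mu)\,\mathfrak m\subset\mathfrak m^2+I$.*

*Proof.* Handle slides show that $t_g$ modulo $I$ depends only on the image of $g$ in $\Gamma$. We obtain a linear trace $t:\mathbb C[\Gamma]\to\mathcal O/I$. It descends to
$$\mathcal B=\mathbb C[\Gamma]/\{u:\ t(uv)=0\text{ for all }v\}.$$
Let $m$ be a meridian. The $SL_2$ trace identity gives $t((m+m^{-1})u)=\mu\,t(u)$. So $m+m^{-1}$ is central in $\mathcal B$, and we denote it by $\mu$ as well.

Let $T$ be conjugation by $m$ on $\mathcal B$. Left multiplication by $m$ and right multiplication by $m^{-1}$ commute, and both satisfy $X^2-\mu X+1=0$. Their product $T$ therefore satisfies
$$(T-1)\big(T^2-(\mu^2-2)T+1\big)=0.\tag{7}$$

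Let $\mathfrak a\subset\mathcal B$ be the ideal spanned by the elements $(g-1)m^k$, with $g$ in the commutator subgroup $\Gamma'$. Since the $t_g$ span $\mathcal O$, the image of $\mathfrak m$ in $\mathcal O/I$ is $t(\mathfrak a)$.

The map $g\mapsto g-1$ induces a $T$-equivariant homomorphism $\Gamma'/\Gamma''\to\mathfrak a/\mathfrak a^2$. The Alexander polynomial annihilates $\Gamma'/\Gamma''$, so $\Delta(T)\mathfrak a\subset\mathfrak a^2$.

Let $d_0(\mu)$ be the resultant of the cubic in (7) and $\Delta(T)$, with negative powers cleared. Then $d_0\mathfrak a\subset\mathfrak a^2$. At $\mu=2\cos(\theta/2)$ the roots of the cubic are $1$ and $e^{\pm i\theta}$, so $d_0=\pm\Delta(e^{i\theta})^2$. Put $d=d_0^3$. Then $d\,\mathfrak a\subset\mathfrak a^4$.

Finally we use Vogt's identity for traces of products of four $2\times2$ matrices:
$$\begin{aligned}2t_{1234}={}&t_1t_{234}+t_2t_{341}+t_3t_{412}+t_4t_{123}+t_{12}t_{34}-t_{13}t_{24}+t_{14}t_{23}\\&-t_1t_2t_{34}-t_2t_3t_{14}-t_3t_4t_{12}-t_1t_4t_{23}+t_1t_2t_3t_4.\end{aligned}$$
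It is multilinear, so it holds for the trace $t$ on $\mathcal B$. It shows that $t(\mathfrak a^4)$ lies in the image of $\mathfrak m^2$. ∎

Fix a bounded domain $W\supset[0,\theta_0]$ whose closure contains no zero of $\Delta(e^{i\theta})$.

**Proposition 12.** *There are holomorphic functions $\beta_\eta$ on $W$, bounded uniformly in $\eta$, such that*
$$F_{n+1}+F_{n-1}=\beta_\eta(n\eta)F_n+O(e^{-\kappa/\eta})\qquad(1\le n\le\theta_0/\eta).$$

*Proof.* Lifting Lemma 11 to $\mathcal A$, write
$$d(\mu)x_i=y_i^++y_i^-+Q_i+\epsilon S_i.$$
Here $y_i^\pm\in\mathcal I_\pm$, the elements $Q_i$ and $S_i$ are fixed $\mathcal R$-combinations of words, and every word in $Q_i$ has length at least $2$.

Fix expressions $[y_i^-,x_l]=\epsilon\,\partial_ix_l$ in terms of words, and extend $\partial_i$ to formal words by the Leibniz rule. Also fix an expression for $\lambda$. Let $l_0$ bound the lengths of the words in all these expressions.

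We have $\phi(y_i^+w)=0$ and $\phi(y_i^-w)=\phi([y_i^-,w])$. Hence
$$\phi(x_iw)=\phi\big(d(\mu)^{-1}(Q_iw+\epsilon S_iw+\epsilon\,\partial_iw)\big).\tag{8}$$

Let $0<s<1$ and $N=\lfloor\delta/\eta\rfloor$, with $s$ and $\delta$ chosen below. Consider the vector space whose basis is the set of formal words of length at most $N+l_0$. Give it the norm
$$\Big\|\sum c_ww\Big\|=\sum|c_w|s^{|w|}.$$
For $\theta\in W$, evaluate coefficients at $A=-e^{i\eta/4}$ and $\mu=2\cos(\theta/2)$. Define a linear operator by
$$\mathcal T(x_iw)=d(\mu)^{-1}(Q_iw+\epsilon S_iw+\epsilon\,\partial_iw)\qquad\text{if }|x_iw|<N.$$
Let $\mathcal T$ vanish on the empty word and on words of length at least $N$. Then $\mathcal T$ is holomorphic in $\theta$, and
$$\|\mathcal T\|\le C(s+\eta Ns^{-2}),$$
with $C$ independent of $s$ and $N$.

Choose $s$ with $Cs\le\frac14$, and put $\Lambda=2e^2/s$. Then choose $\delta\le\delta(\Lambda)/2$ with $C\delta s^{-2}\le\frac14$. Now $\|\mathcal T\|\le\frac12$. So $u=(1-\mathcal T)^{-1}\lambda$ is holomorphic in $\theta$ and uniformly bounded in norm.

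Write $u=\beta_\eta(\theta)\cdot1+u'+u''$, where $u'$ involves lengths $1,\dots,N-1$ and $u''$ involves lengths at least $N$. Then
$$\lambda=\beta_\eta(\theta)\cdot1+(u'-\mathcal Tu')+u''.$$
Set $\theta=n\eta$ and apply $\phi$. The middle term vanishes by (8). For small $\eta$, Proposition 10 gives $|\phi(w)|\le n^b(s/2)^{|w|}$ for every word in $u''$. Hence $|\phi(u'')|\le n^b2^{-N}\|u\|$, which is exponentially small. The result follows from (6). ∎

## 7. Proof of Theorems 1(a) and 2

By Proposition 7 we may assume $\theta_0>r$. For small $\sigma$, define on $W$
$$\Phi(\theta)=\frac{\sin(\theta/2)}{\sin(\eta/2)}\sum_{k\le\sigma/\eta}R_k(i\theta)(i\eta)^k,\qquad e_n=F_n-\Phi(n\eta).$$
By Proposition 7 and Lemma 4, $\Phi=O(1/\eta)$ on $W$, and $e_n$ is exponentially small in $\eta$ for $0\le n\eta\le r$. We extend this to $n\eta\le\theta_0$.

**Step 1: $\Phi$ satisfies the recurrence.** Put
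$$E(\theta)=\Phi(\theta+\eta)+\Phi(\theta-\eta)-\beta_\eta(\theta)\Phi(\theta).$$
This is holomorphic and $O(1/\eta)$ on a smaller domain $W'\supset[0,\theta_0]$. Fix a disc $\{|\theta|\le r'\}\subset W'$. By Proposition 12, $|E(n\eta)|\le Ce^{-\kappa/\eta}$ for $1\le n\le r/(2\eta)$.

Fix $0<\delta<\min(\kappa/8,\,r/2,\,r'/5)$. Interpolate $E$ by a polynomial at $\eta,2\eta,\dots,p\eta$, where $p=\lfloor\delta/\eta\rfloor$. On $|\theta|\le\delta$, the moduli of the Lagrange basis polynomials sum to at most
$$\frac{(4\delta/\eta)^{p-1}}{(p-1)!}\le e^{4\delta/\eta}.$$
Hermite's formula bounds the interpolation error there by
$$C\eta^{-1}\Big(\frac{2\delta}{r'-\delta}\Big)^p\le C\eta^{-1}2^{-p}.$$
So $E$ is exponentially small on this disc. By Lemma 5(a), it is exponentially small on $[0,\theta_0]$.

**Step 2: the recurrence is stable.** The sum defining $\Phi$ equals $1/\Delta(e^{i\theta})+O(\eta)$. Hence $|\Phi|\ge1/(C\eta)$ on $[r/2,\theta_0]$. Cauchy's estimates give
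$$\Phi(\theta+\eta)-2\Phi(\theta)+\Phi(\theta-\eta)=O(\eta).$$
By Step 1, $\beta_\eta=2+O(\eta^2)$ on this interval. Therefore, for $r/2\le n\eta\le\theta_0$,
$$|e_{n+1}-2e_n+e_{n-1}|\le C\eta^2|e_n|+Ce^{-\kappa/\eta}.$$
The quantity $y_n=|e_n|+|e_n-e_{n-1}|/\eta$ thus satisfies
$$y_{n+1}\le(1+C\eta)y_n+C\eta^{-1}e^{-\kappa/\eta}.$$
It is exponentially small at $n=\lfloor r/\eta\rfloor$, and there are at most $\theta_0/\eta$ further steps. So $e_n$ is exponentially small for all $n\eta\le\theta_0$.

Divide by $[n]\ge1$ and apply Lemma 4. This proves (2) for $h=i\eta$, for all small admissible $\eta$ and all $n\le\theta_0/\eta$. Theorem 2 follows, since the finitely many remaining pairs $(n,\ell)$ satisfy condition 2 of Lemma 4 after enlarging the constant.

**Step 3: a complex neighbourhood.** Suppose $\theta_0<\min(\theta_K,2\pi/b)$. Every $\eta$ is then admissible. By Step 2 and Lemma 4, the function $g_n$ in (5) is $O(e^{-\kappa n})$ on the segment $i[0,\theta_0]$.

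By Lemma 6 and Proposition 7, $g_n$ is at most $e^{Cn}$ on a fixed neighbourhood of this segment. By Lemma 5(b), it is exponentially small on a smaller neighbourhood. There $f_n$ is uniformly bounded, so the segment lies in $\Omega_K$. Complex conjugation handles negative angles. The disc was treated in Section 3, so Theorem 1(a) is proved. ∎

## 8. Proof of Theorem 3

The following lemma is a variant of Firey's inequality for the mixed area of a plane convex body and its polar.

**Lemma 13.** *Let $p:[0,T]\to\mathbb C$ be a nonconstant, closed, piecewise smooth curve with convex hull $Q$. If $\dot p\in i(Q-Q)$ almost everywhere, then $T\ge\pi$.*

*Proof.* If $Q$ were a segment, $\dot p$ would be both parallel and perpendicular to it, and $p$ would be constant. So $B=Q-Q$ is a symmetric convex body. Let $\|\cdot\|$ be the norm with unit ball $iB$. The length of $p$ in this norm is at most $T$.

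For each direction $e$, the total variation of $\langle p,e\rangle$ is at least twice the width of $Q$ in that direction. Along $\partial B$, the total variation of $\langle\cdot,e\rangle$ is four times that width. Every norm on the plane is a positive integral of the seminorms $|\langle\cdot,e\rangle|$. Hence $T$ is at least half the $\|\cdot\|$-length of $\partial B$.

At a smooth point $x\in\partial B$ with outer unit normal $v$, the unit tangent is $iv$. Since $v/\|iv\|\in B$, we have
$$1/\|iv\|\le\langle x,v\rangle\le|x|.$$
Thus $T\ge\frac12\oint_{\partial B}|dx|/|x|\ge\pi$, because $\partial B$ winds once around $0$. ∎

Let $\theta$ be critical. Number the arcs of a $c$-crossing diagram cyclically. Let $o(k)$ be the overpassing arc between arcs $k$ and $k+1$.

**Alexander roots.** Suppose $\Delta(e^{i\theta})=0$. The Alexander matrix of the Wirtinger presentation then has corank at least $2$. So the equations
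$$u_{k+1}-u_{o(k)}=e^{\pm i\theta}(u_k-u_{o(k)})$$
have a nonconstant complex solution, where the signs are those of the crossings.

Perform these $c$ rotations in succession at unit angular speed. This gives a nonconstant closed curve $p$ on $[0,c\theta]$. At almost every time, $\dot p=\pm i(p-p')$ for some point $p'$ of the curve. Lemma 13 gives $c\theta\ge\pi$.

**$SU(2)$ representations.** Given a nonabelian representation, write the Wirtinger generators as unit quaternions $\cos(\theta/2)+u_k\sin(\theta/2)$. The axes $u_k\in S^2$ are not all equal. The axis $u_{k+1}$ is obtained by rotating $u_k$ about $u_{o(k)}$ through $\pm\theta$. We get a nonconstant closed curve $u:[0,c\theta]\to S^2$ with $\dot u=\pm a\times u$, where $a$ is always a point of the curve.

Suppose $c\theta<\pi$. The curve has length less than $\pi$, so it lies in the open hemisphere centred at $u(0)$. Take that point as the north pole. In $\mathbb C\times\mathbb R$, write $u=(p,u_3)$ and $a=(p',a_3)$. Then
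$$\dot p=\pm i(a_3p-u_3p'),\qquad0<a_3,u_3\le1.$$
The curve $p$ is nonconstant. Its convex hull $Q$ contains $p(0)=0$, so it contains $a_3p$ and $u_3p'$. Lemma 13 gives $c\theta\ge\pi$, a contradiction.

Hence $\theta_K\ge\pi/c$. Since $b\le c$, Theorem 1(a) shows that $\Omega_K$ contains the stated segment.

Finally, the Alexander polynomial of $T(2,c)$ is $(t^c+1)/(t+1)$ up to a unit. It vanishes at $e^{i\pi/c}$, so $i\pi/c\notin\Omega_K$ by Theorem 1(b). ∎

## References

[BG] D. Bar-Natan and S. Garoufalidis, *On the Melvin–Morton–Rozansky conjecture*, Invent. Math. 125 (1996).

[B1] D. Bullock, *Rings of $SL_2(\mathbb C)$-characters and the Kauffman bracket skein module*, Comment. Math. Helv. 72 (1997).

[B2] D. Bullock, *A finite set of generators for the Kauffman bracket skein algebra*, Math. Z. 231 (1999).

[Ch] L. Charles, *Torus knot state asymptotics*, arXiv:1107.4692.

[CM] L. Charles and J. Marché, *Knot state asymptotics I: AJ conjecture and abelian representations*, Publ. Math. IHÉS 121 (2015); arXiv:1107.1645.

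[FM] J. Faria Martins, *On the analytic properties of the z-coloured Jones polynomial*, arXiv:math/0310394.

[GL] S. Garoufalidis and T. T. Q. Lê, *Asymptotics of the colored Jones function of a knot*, Geom. Topol. 15 (2011), 2135–2180.

[GL2] S. Garoufalidis and T. T. Q. Lê, *The colored Jones function is q-holonomic*, Geom. Topol. 9 (2005).

[GL3] S. Garoufalidis and T. T. Q. Lê, *Gevrey series in quantum topology*, J. Reine Angew. Math. 618 (2008).

[GW] S. Garoufalidis and C. Wheeler, *A lift of the colored Jones polynomial of a knot*, arXiv:2603.01619.

[HM] K. Hikami and H. Murakami, *Colored Jones polynomials with polynomial growth*, arXiv:0711.2836.

[KL] L. Kauffman and S. Lins, *Temperley–Lieb Recoupling Theory and Invariants of 3-Manifolds*, Princeton University Press, 1994.

[M1] H. Murakami, *The colored Jones polynomials and the Alexander polynomial of the figure-eight knot*, arXiv:math/0502428.

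[M2] H. Murakami, *The generalized volume conjecture for the figure-eight knot parametrized by a complex number with small imaginary part*, arXiv:2602.01049.

[N] A. Nagasaka, *A semiclassical limit of large-colour state sums for semisimple Lie algebras*, arXiv:2610.10269.

[PS] J. Przytycki and A. Sikora, *On skein algebras and $Sl_2(\mathbb C)$-character varieties*, Topology 39 (2000).

[Ro] L. Rozansky, *The universal R-matrix, Burau representation, and the Melvin–Morton expansion of the colored Jones polynomial*, Adv. Math. 134 (1998).
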